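\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Homeo}{\mathrm{Homeo}^+}

\title{Left-orderability of Circle Groups in Which Every Element Has a Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group of orientation-preserving circle homeomorphisms is left-orderable as soon as each of its elements has a fixed point. In fact, such a group preserves a linear order on the set of points of the circle. No assumption is made on regularity, finite generation or the Euler class. As applications, we extend the left-orderability theorem of Camargo-Rios and Lu to bifoliated planes with singular, possibly non-orientable foliations, and we show that a group acting freely on the plane, preserving orientation, is left-orderable if it preserves a singular foliation or acts semialgebraically.
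\end{abstract}

\maketitle

\section{Introduction}

A \emph{left order} on a group is a linear order preserved by left translations. For a countable group, having one amounts to having a faithful orientation-preserving action on the line. The L-space conjecture \cite{BGW} predicts such actions for many $3$-manifold groups, but what foliations and flows naturally supply is an action on a \emph{circle}, such as a universal circle \cite{CD} or the circle at infinity of a foliated plane \cite{Bo}. One is thus led to ask which groups of circle homeomorphisms are left-orderable. The usual sufficient condition is the vanishing of the Euler class, and Bell, Clay and Ghaswala \cite{BCG} found an algebraic criterion involving the groups $G\times \Z/n\Z$. We give a dynamical condition that is checked one element at a time. Throughout, actions on $S^1$ are by orientation-preserving homeomorphisms.

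\begin{definition}
An action on $S^1$ is \emph{rotation-free} if every element of the group has a fixed point, that is, has rotation number zero.
\end{definition}

\begin{theorem}\label{thm:main}
Every rotation-free subgroup $G$ of $\Homeo(S^1)$ preserves a linear order on the set $S^1$. In particular, $G$ is left-orderable, and each point stabilizer is convex for some left order on $G$.
\end{theorem}

Hence a countable group is left-orderable if and only if it has a faithful rotation-free action. If $M$ is a compact, orientable, irreducible $3$-manifold, any nontrivial rotation-free action of $\pi_1(M)$ suffices, since by \cite[Theorem 1.1]{BRW} one only needs a nontrivial left-orderable quotient.

\begin{remark}
The linear order is in general unrelated to the cyclic order. The Fuchsian action of a closed surface group is rotation-free, has no global fixed point, and does not lift to the line. For this action the theorem recovers the relative convexity of maximal cyclic subgroups \cite{ADS}. The hypothesis cannot be relaxed to ``torsion-free, with rotation numbers in $\{0,1/2\}$'': the Hantzsche--Wendt group has such a faithful action and is not left-orderable \cite{LR}.
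\end{remark}

Our starting point is the theorem of Camargo-Rios and Lu \cite{CL} that the homeomorphisms of the plane preserving two transverse non-singular foliations, together with their orientations, form a left-orderable group. They ask what happens for foliations with prongs, where orientations need not exist. By a \emph{singular bifoliated plane} we mean a plane with two transverse foliations whose singularities are $p$-prongs, $p\geq 3$, with at most one on each leaf. A regular point has two prongs in each foliation.

\begin{corollary}\label{cor:bifoliated}
Let $G$ be a group of orientation-preserving homeomorphisms of a singular bifoliated plane, preserving each foliation. Suppose that every element fixing a point also fixes the prongs at that point. Then $G$ is left-orderable.
\end{corollary}

This contains the theorem of \cite{CL}. The same paper asks which invariant structures on the plane force left-orderability, and Le Roux \cite{LR} asks which groups act freely on the plane. For free actions, very little structure is needed.

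\begin{corollary}\label{cor:free}
Let $G$ act freely on $\R^2$ by orientation-preserving homeomorphisms. Suppose there is a properly embedded ray any two translates of which are, outside a compact set, disjoint or equal. Then $G$ is left-orderable. This applies if $G$ preserves a foliation with $p$-prong singularities, $p\ge 3$, or if it acts by semialgebraic homeomorphisms.
\end{corollary}

The corollary fails if orientation-reversing elements are allowed (Proposition \ref{prop:HW}). We do not know whether the hypothesis on rays can be removed.

To prove Theorem \ref{thm:main}, we encode a smallest obstruction to an invariant order by a finite complex of triangles. We show that the group involved preserves a lamination of the circle, and we pull the lamination back to the complex. Cutting along it produces smaller complexes, as in the accessibility arguments of Delzant and Potyagailo \cite{DP}. If the lamination is co-orientable, orders on the smaller complexes are combined by a signed count of cusps. This count is due to Zhao \cite{Zh} and also underlies \cite{CL}. Here it may diverge, and we then use the place where its partial sums are least. If the lamination is not co-orientable, it carries an invariant measure, as in Levitt's work on non-nesting actions \cite{Le}. In that case we use ideas from Rips' theory of systems of isometries, namely the independent generators of \cite{GLP,Gab} and the index count of \cite{GL}. We prove the versions that we need.

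\subsection*{Outline}
Section \ref{sec:prelim} reduces Theorem \ref{thm:main} to a statement about finite complexes. Section \ref{sec:chord} finds the lamination, and Section \ref{sec:proof} completes the proof. The corollaries are proved in Section \ref{sec:plane}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Actions on the circle}

An \emph{arc} is a nonempty proper connected subset of $S^1=\R/\Z$, possibly a point. A \emph{chord} is a set of two points. Two chords are \emph{linked} if their four points are distinct and alternate around the circle. An action is \emph{strongly proximal} if every closed arc can be moved into every open arc. Such an action is minimal.

\begin{lemma}\label{lem:swap}
If $g\in\Homeo(S^1)$ has a fixed point, there are no disjoint arcs $A,B$ with $gA\subset B$ and $gB\subset A$.
\end{lemma}

\begin{proof}
The orbit of $x\in A$ would be strictly monotone in the complement of a fixed point, so $\{x,g^2x\}\subset A$ would be linked with $\{gx,g^3x\}\subset B$.
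\end{proof}

We use the following classical results.
\begin{enumerate}
\item[(C1)] An action on $S^1$ without finite orbits maps equivariantly onto a minimal action on $S^1$ which is either by rotations or strongly proximal \cite[Section 5]{Gh}.
\item[(C2)] Suppose every sequence in $G<\Homeo(S^1)$ has a subsequence converging either uniformly to a homeomorphism or, locally uniformly off one point, to a constant. Then $G$ is conjugate into $\mathrm{PSL}(2,\R)$ \cite{Tu,Hi,Ga,CJ}.
\item[(C3)] A non-elementary subgroup of $\mathrm{PSL}(2,\R)$ without elliptic elements is discrete \cite[Theorem 8.3.1]{Be}.
\item[(C4)] A non-singular $C^0$ foliation of a closed connected surface with no closed leaf is a suspension foliation of the torus, and so is co-orientable \cite{Kn}.
\end{enumerate}

\subsection{Finite complexes}

A \emph{complex} is a finite set of triangles whose sides are glued together in classes, called \emph{edges}. Each side is identified with its edge by a specified bijection of ends. The \emph{link} is the graph whose vertices are the ends of edges and whose edges are the corners of triangles. The \emph{vertices} of the complex are the components of the link. A \emph{cocycle} is an antisymmetric real function on oriented edges which sums to zero around each triangle.

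\begin{definition}
A complex is \emph{orderable} if its edges can be oriented so that no triangle is cyclically oriented. A \emph{realization} consists of a rotation-free action of a countable group $G$, a pair of distinct points of $S^1$ for each edge, a triple of distinct points for each triangle, and for each side $s$ an element $g_s\in G$ taking the pair of its edge to the corresponding pair in the triple of its triangle.
\end{definition}

\begin{proposition}\label{prop:complex}
Every realizable complex is orderable.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:complex}]
By Lemma \ref{lem:swap}, no element of $G$ exchanges two points. So we may orient each orbit of chords as we please, and the invariant orientations of all chords form a compact space. Given finitely many triples, glue their sides whenever they lie in the same orbit. The resulting complex is realizable, so some invariant orientation makes none of these triples cyclic. By compactness, some invariant orientation makes no triple cyclic. This is a linear order.

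A group acting faithfully on a linearly ordered set is left-orderable. For the last assertion, order $G$ first by the orbit of the point, and then by a left order on its stabilizer.
\end{proof}

Until the end of Section \ref{sec:proof}, \emph{$Y$ is a realizable, non-orderable complex with the least possible number $n$ of triangles}. It is connected.

\begin{lemma}\label{lem:cocycle}
The complex $Y$ has no nonzero cocycle. In particular it has one vertex, so its link is connected.
\end{lemma}

\begin{proof}
Given a nonzero cocycle, orient the edges on which it is nonzero according to its sign. A triangle containing such an edge has a positive and a negative side, so it is not cyclic. The other triangles form a realizable complex with fewer than $n$ triangles, which is orderable. So $Y$ would be orderable. A nonconstant function on the vertices would give a nonzero cocycle.
\end{proof}

Given a realization of $Y$, translate the pairs and triples so that $g_s=1$ along a maximal tree of the incidence graph of edges and triangles. Replace $G$ by the subgroup generated by the $g_s$. Let $\Delta$ be the graph with vertices $(g,t)$ and $(g,e)$, for $g\in G$, $t$ a triangle and $e$ an edge, in which $(g,t)$ is joined to $(gg_s,e)$ whenever $s$ is a side of $t$ glued to $e$. Then $\Delta$ is connected. We label its vertices by the corresponding translates of the triples and pairs.

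\begin{lemma}\label{lem:proximal}
There is such a realization of $Y$ with $G$ a finitely generated, strongly proximal subgroup of $\Homeo(S^1)$.
\end{lemma}

\begin{proof}
Every periodic point of an element of $G$ is fixed, so a finite orbit is a global fixed point. Cutting the circle at such a point would order $Y$. Thus (C1) gives an equivariant map $\pi$ onto a minimal action. This action is rotation-free, hence strongly proximal.

If $\pi$ collapsed the pair of every edge, it would be constant on all the labels of $\Delta$, and the new action would have a global fixed point. Suppose that $\pi$ collapses some edges but not all. Fewer than $n$ triangles have no collapsed side, so there is an invariant orientation of the chords of the new circle for which none of their images is cyclic. Use it to orient the edges that are not collapsed. Fewer than $n$ triangles are totally collapsed, so the collapsed edges can be oriented with none of these cyclic. In a triangle with exactly one collapsed side, the other two sides both point towards their common vertex or both point away from it. So $Y$ is orderable, a contradiction.

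Therefore $\pi$ collapses no edge, and gives the required realization after passing to the image of $G$.
\end{proof}

\begin{lemma}\label{lem:arcs}
In the definition of a realization, one may replace pairs and triples of distinct points by pairs and triples of disjoint arcs.
\end{lemma}

\begin{proof}
Blow up the countably many points in the orbits of the endpoints of the arcs to intervals. The new action is rotation-free. The preimages of disjoint arcs are disjoint nondegenerate arcs, so they have distinct initial points. Use these points.
\end{proof}

\section{Existence of a Simple Chord}\label{sec:chord}

A chord is \emph{simple} if it is not linked with any of its translates.

\begin{proposition}\label{prop:simple}
A finitely generated, strongly proximal, rotation-free group $G<\Homeo(S^1)$ has a simple chord.
\end{proposition}

Throughout this section we assume that there is none. We begin with two observations.

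First, \emph{the translates of any chord form a connected graph under linking}. Otherwise, draw the chords as geodesics in the disc, and let $W$ be the union of those in one component. Then $W$ lies on one side of a geodesic from another component, so the closure of its set of endpoints has a complementary arc. Each translate of the connected set $W$ is equal to $W$ or disjoint from it. Hence the endpoints of this arc form a simple chord.

Second, \emph{there is $\delta>0$ such that every chord has a translate whose points are at least $\delta$ apart}. Choose $\delta$ so that the generators and their inverses send arcs shorter than $\delta$ to arcs shorter than $1/2$. Expand a short arc beyond length $1/2$ one generator at a time, and stop when its length first reaches $\delta$.

Let $E$ be the closure of $G$ in the space of all maps $S^1\to S^1$, with pointwise convergence. This is the Ellis semigroup: it is compact and closed under composition, and $q\mapsto qp$ is continuous for each $p$. Each $p\in E$ lifts to a nondecreasing map of $\R$ commuting with $x\mapsto x+1$, so its fibers are connected. A point $u$ is a \emph{plateau} of $p$ if $p^{-1}(u)$ has interior. It is an \emph{essential value} if the preimage of each neighborhood of $u$ has interior. The essential values form a nonempty closed set $V(p)$. If a net $g_i$ converges to $p$, we may assume that $g_i^{-1}$ converges to some $p'\in E$. We call $p$ and $p'$ \emph{inverses} of each other.

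\begin{lemma}\label{lem:inverse}
Let $y_1\neq y_2$. If one of the closed arcs between these points misses $p(S^1)$, or misses $V(p)$, then $p'(y_1)=p'(y_2)$. If both open arcs between them meet $V(p)$, then $p'(y_1)\neq p'(y_2)$.
\end{lemma}

\begin{proof}
If $p'(y_1)\ne p'(y_2)$, then $p$ maps the open arc $(p'(y_1),p'(y_2))$ into $[y_1,y_2]$. So $[y_1,y_2]$ contains a value and an essential value, and so does $[y_2,y_1]$. If both open arcs meet $V(p)$, the lengths of their images under $g_i^{-1}$ are eventually bounded below.
\end{proof}

\begin{lemma}\label{lem:plateaus}
Some element of $E$ has two plateaus.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:inverse}, if $V(p)$ is a single point, then $p'$ is constant off one point, and hence so is $p$. Suppose that no $p$ with $|V(p)|\geq2$ has a plateau. Then any such $p$ is injective, and so is $p'$. Thus $V(p)=S^1$ and $p$ is a homeomorphism. By Helly's selection theorem and monotonicity, (C2) applies. By (C3), $G$ is then conjugate to a torsion-free non-elementary Fuchsian group. The quotient surface contains a complete simple geodesic, which gives a simple chord.

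So some $p$ has a plateau $u$ and $|V(p)|\geq 2$. If $S^1\setminus V(p)$ has at least two components, then $p'$ has two plateaus. If $V(p)=S^1$, choose $a\in G$ with $p(au)\neq u$. Then $u$ and $p(au)$ are plateaus of $pap$.

In the remaining case $V(p)$ is a closed arc with open complement $W$. Reversing the orientation if necessary, assume that its terminal point $r$ is not $u$. The chord $\{u,r\}$ is linked with its image under some $a\in G$. After replacing $a$ by $a^{-1}$ if necessary, $au\in(u,r)$ and $r\in(au,ar)$. Then $aV(p)$ meets $W$, so the constant value of $p'$ on $W$ is a plateau of $p'ap$. Another plateau is $p'(au)$. They differ by Lemma \ref{lem:inverse}, as $u$ and $r$ separate $au$ from $W$.
\end{proof}

\begin{lemma}\label{lem:finite}
Some element of $E$ has two plateaus and finite image.
\end{lemma}

\begin{proof}
Let $p_0$ have two plateaus, and pick $x_1,x_2$ in the two fibers. Consider the closed $G$-invariant subsets of $Ep_0$ containing a map which separates $x_1$ and $x_2$. Each meets the compact set of maps sending $x_1,x_2$ at least $\delta$ apart. So there is a minimal such subset. Let $p$ be an element of it separating $x_1$ and $x_2$. Put $Q=p(S^1)$ and $\ell=\{p(x_1),p(x_2)\}$. Both points of $\ell$ are plateaus of $p$. If $q\in E$ separates the points of $\ell$, then $p\in Eqp$ by minimality. Hence
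\begin{equation}\label{eq:rigid}
\text{every $q\in E$ which is injective on $\ell$ is injective on $Q$.}
\end{equation}

If $a\ell$ is linked with $\ell$, then $p'$ is injective on $a\ell$ by Lemma \ref{lem:inverse}, hence on $aQ$. Using that lemma again and translating, we get:
\begin{equation}\label{eq:interleave}
\text{if $a\ell$ and $b\ell$ are linked, every closed arc containing two points of $aQ$ meets $bQ$.}
\end{equation}
Suppose in addition that $q\in E$ and $q(aQ)$ is infinite. Choose $2N$ points of $aQ$ with distinct images, and pair them off consecutively to get $N$ closed arcs. These have disjoint images under $q$, since fibers are connected, and each meets $bQ$. So $q(bQ)$ is infinite. By connectedness of the linking graph, whether $q(aQ)$ is infinite does not depend on $a$.

Each of the fibers of $p$ over the points of $\ell$ contains a translate of $\ell$. Linked chords which are both collapsed by $p$ lie in the same fiber. So, by connectedness again, $p$ is injective on some $a\ell$, hence on $aQ$. In particular $Q$ is not dense, so some $bQ$ lies in a fiber of $p$. Therefore $p(aQ)$ is finite, and so is $Q$.
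\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simple}]
Among the elements of $E$ with finite image and at least two plateaus, let $p$ have the fewest plateaus. They form the set $V=V(p)$. For $q\in E$ the plateaus of $qp$ form $q(V)$, so $q$ is injective or constant on $V$. Thus \eqref{eq:rigid} and \eqref{eq:interleave} hold with $V$ in place of $Q$, for any chord $\ell\subset V$.

Suppose $|V|\geq3$. Let $a\ell$ and $b\ell$ be linked, with $p$ injective on $aV$. If $bV$ lay in a fiber of $p$, the complement of that fiber would contain two points of $aV$, contradicting \eqref{eq:interleave}. So $p$ is injective on $bV$. As in the previous proof, $p$ is injective on one translate of $V$ and constant on another. This contradicts connectedness.

So $V=\{u,v\}$, and the interiors $I,J$ of the two fibers are the components of the complement of a chord $\{\sigma,\tau\}$. The map $p'$ sends one of the open arcs between $u$ and $v$ to $\sigma$, and the other to $\tau$. Choose $a,b\in G$ with $aV$ linked with $V$ and $b\{\sigma,\tau\}$ linked with $\{\sigma,\tau\}$. The points $au$ and $a^{-1}u$ lie on opposite sides of $V$. Hence one of the maps $bp'a^{\pm1}p$ sends $I$ to a point of $J$, and $J$ to a point of $I$.

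Take closed arcs $I_0\subset I$ and $J_0\subset J$ with these points in their interiors. Some $g\in G$ sends the endpoints of $I_0$ into $J_0$, and those of $J_0$ into $I_0$. Since $gI_0$ and $gJ_0$ are disjoint, $gI_0\subset J_0$ and $gJ_0\subset I_0$. This contradicts Lemma \ref{lem:swap}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix the realization of $Y$ from Lemma \ref{lem:proximal}, and a simple chord $\{a,b\}$. We will derive a contradiction.

\subsection{Cuts and holonomy}

A \emph{cut} is a partition of $S^1$ into two arcs. Take the closure in $\{0,1\}^{S^1}$ of the set of translates of $[a,b)$ and $[b,a)$, and discard $\emptyset$ and $S^1$. This gives an invariant family of cuts. Any two of them are nested, meaning that an arc of one is disjoint from an arc of the other.

For an edge $e$, let $L_e$ be the set of cuts in the family which separate the pair of $e$. It is compact, totally disconnected, and linearly ordered from one end of $e$ to the other. If a side $s$ is glued to $e$, then $g_s$ identifies $L_e$ with the cuts separating two points of a triple. The position of the third point divides $L_e$ into two clopen intervals, possibly empty, called the \emph{legs} of $s$. The leg at an end consists of the cuts separating that point from the other two.

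The two sides at a corner share a leg. This gives mutually inverse \emph{corner maps}, which preserve the direction towards the corner. A \emph{holonomy} is a composition of corner maps. It is a monotone bijection between clopen intervals of $L=\bigsqcup L_e$, induced by an element of $G$. From now on, orbits and invariance refer to holonomy.

The \emph{core} of $e$ is the clopen set of cuts which lie in a leg at each end of $e$, for different sides. A cut outside the core is \emph{near} one end: it lies in all the legs at that end.

Some core is nonempty. Indeed, assign to each triple labeling a vertex of $\Delta$ the arc $[a,b)$ or $[b,a)$ containing at least two of its points. If all cores were empty, triples adjacent to the same pair in $\Delta$ would receive the same arc, so all triples would. But a triple can be moved into either arc.

Call a cut \emph{peripheral} if its orbit misses the cores. If a peripheral cut is near an end, all cuts between it and that end are peripheral, as each corner map carries them along with it. So the non-peripheral cuts form an open invariant set $L^\circ$ which meets each $L_e$ in an interval. Every orbit in $L^\circ$ meets the compact union of the cores. Hence $L^\circ$ has a minimal nonempty relatively closed invariant subset $K$. Every orbit in $K$ is dense in $K$, and closed intervals of $K_e=K\cap L_e$ are compact.

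\begin{lemma}
Either $K$ is compact, or $K$ meets every leg and no $K_e$ has a first or last element.
\end{lemma}

\begin{proof}
Suppose $K_e$ is nonempty and has no last element towards some end. Its supremum in $L_e$ is peripheral. The supremum is near that end, since otherwise $K_e$ would be peripheral. Legs are open, so every leg at that end contains a final segment of $K_e$. The corner maps transfer the property to the adjacent ends in the link, which is connected.
\end{proof}

If $K$ is compact, add to each $K_e$ the two \emph{end cuts}, each isolating one point of the pair of $e$. They are not in $K$, since their orbits miss the cores. Each is added to all the legs at its end, and corner maps take end cuts to end cuts. Call the result $\widehat K$. If $K$ is not compact, let $\widehat K=K$. In both cases $\widehat K$ meets every leg. A \emph{gap} is a pair of consecutive cuts of some $\widehat K_e$.

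\begin{lemma}\label{lem:noreverse}
No holonomy maps a nonempty closed interval of $\widehat K_e$ into itself while reversing direction. In particular, no holonomy reverses a cut or a gap.
\end{lemma}

\begin{proof}
Let $A,B$ be the arcs of the two extreme cuts which face away from the interval. They are disjoint. If $g$ induces the holonomy, then $g^{-1}A\subset B$ and $g^{-1}B\subset A$, contradicting Lemma \ref{lem:swap}.
\end{proof}

Each side has a \emph{central gap} between its two legs. The three central gaps of a triangle are bounded by its three \emph{innermost cuts}, one in each leg. Let $Y'$ be the complex with the same triangles as $Y$, two sides being glued when a holonomy takes one central gap to the other. The outward arcs of the innermost cuts of a triangle are disjoint. So $Y'$ is realizable, by Lemma \ref{lem:arcs}, and every subcomplex of $Y'$ with fewer than $n$ triangles is orderable. Any orientation of edges of $Y'$ extends to an invariant orientation of all gaps.

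\subsection{Windings}

Let $S$ be an invariant set meeting every leg. Suppose that $S$ is invariantly co-oriented, so that each of its elements points to one end of its edge. For now $S$ consists of cuts. Later it will also contain one-sided germs, to which this subsection applies without change.

\begin{definition}
A \emph{winding} is a function $w\colon S\to\Z$ such that:
\begin{enumerate}
\item two elements on the same edge have values of equal parity if and only if they point the same way;
\item for each corner map $h$, the function $w\circ h-w$ is a constant $c(h)$;
\item the three constants read around any triangle have sum $\pm1$.
\end{enumerate}
For a loop $\lambda$ in the link, let $c(\lambda)$ be the sum of the constants along it. We call $w$ \emph{balanced} if $c(\lambda)=0$ for every $\lambda$.
\end{definition}

When $S$ contains the innermost cuts, the sum in (3) is minus the sum of the jumps of $w$ across the three central gaps. When $S$ contains the end cuts, $w$ is balanced.

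\begin{lemma}\label{lem:winding}
No winding is balanced, and no winding attains a minimum on every edge.
\end{lemma}

\begin{proof}
In both cases we show that $Y$ would be orderable.

Suppose $w$ is balanced. Choose integers $W(\xi)$ at the ends $\xi$ of the edges, changing by $c(h)$ along each corner $h$. For $z\in S$ on the edge of $\xi$, consider the parity of $W(\xi)-w(z)$, changed if $z$ points to $\xi$. It does not depend on $z$, by (1), and is unchanged along corners, by (2). So it is the same for all ends. It follows that for an edge $e$ from $\xi_0$ to $\xi_1$, the integer $f(e)=W(\xi_1)-W(\xi_0)$ is odd. By (3), $f$ sums to $\pm1$ around each triangle, so its three values there do not all have the same sign. Orient the edges by the sign of $f$.

Suppose $w$ attains a minimum on every edge. By (1), all minimizers on an edge point the same way, and we orient the edge that way. Assume that a triangle with consecutive sides $s_1,s_2,s_3$ is cyclic. Add a constant to $w$ on each side so that its minimum is $0$. This does not change the sum in (3). Let $c_i$ be the resulting constant from $s_i$ to $s_{i+1}$.

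On each side, the elements pointing forward are now those with even values. Corner maps exchange forward and backward, so each $c_i$ is odd. If $s_i$ has a minimizer in its terminal leg, then $c_i\geq1$. If it has one in its initial leg, then $c_{i-1}\leq-1$. Hence $c_{i-1}>0$ implies $c_i>0$. So the $c_i$ have the same sign, and $|c_1+c_2+c_3|\geq3$, contradicting (3).
\end{proof}

\subsection{The co-orientable case}

\begin{lemma}\label{lem:orientable}
The set $K$ has no continuous invariant co-orientation.
\end{lemma}

\begin{proof}
Suppose it has one, and let end cuts point to their ends. A \emph{cusp} is a gap whose cuts point opposite ways. It is a \emph{source} if they point away from the gap, and a \emph{sink} otherwise. A compact interval contains finitely many cusps, and the co-orientation is constant between them. The central gaps of a triangle are three sources, or three sinks, or include exactly one cusp.

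We claim that the central gaps are not all sources. Suppose they are. As $K$ meets a core, some edge has two distinct central gaps. Between them is a sink $\{\kappa,\kappa'\}\subset K$. No sink is central, so any corner map defined at one cut of a sink is defined at the other. The orbit of $\kappa$ therefore consists of cuts bounding sinks. It is locally finite, hence closed, hence equal to $K$. A holonomy taking $\kappa$ to $\kappa'$ then reverses the sink, contradicting Lemma \ref{lem:noreverse}. Likewise, the central gaps are not all sinks.

So the triangles with three sources and those with three sinks form two subcomplexes of $Y'$, each with fewer than $n$ triangles, and with no common edge. Orient the gaps invariantly so that none of these triangles is cyclic. Define $w$ on each $\widehat K_e$ to be constant between cusps, and to increase by $1$ across each cusp in the direction of its orientation. Then $w$ is a winding.

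By Lemma \ref{lem:winding}, $c(\lambda)\ne0$ for some loop $\lambda$, and so $K$ is not compact. The loop acts as an increasing bijection between final segments of some $K_e$, without fixed points. Replacing $\lambda$ by its inverse and $w$ by $-w$ as necessary, we have $\lambda\kappa>\kappa$ for some $\kappa$, and $c(\lambda)>0$. Since $w$ is bounded on compact intervals, the cuts $\lambda^j\kappa$ tend to the end of $K_e$, and $w$ tends to $+\infty$ at that end. As the link is connected, the same holds at all ends. So $w$ attains a minimum on every edge, contradicting Lemma \ref{lem:winding}.
\end{proof}

\subsection{A system of isometries}

If $K$ had an isolated point, it would be a single discrete orbit, which is co-orientable by Lemma \ref{lem:noreverse}. So $K$ has no isolated points. Moreover, \emph{every co-oriented cut of $K$ has dense orbit among the co-oriented cuts of $K$}. Indeed, the closure of its orbit projects onto $K$. By minimality, it contains both co-orientations of every cut or of none, and the latter would contradict Lemma \ref{lem:orientable}.

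\begin{lemma}\label{lem:measure}
There are monotone surjections from the nonempty $K_e$ to nondegenerate intervals $D_e\subset\R$, with each fiber a cut or a gap, which turn all holonomies into isometries.
\end{lemma}

\begin{proof}
In this proof, intervals of $K$ are nonempty, compact and open. A \emph{copy} of an interval $U$ is its image under a holonomy defined on all of $U$. Let $N_U(I)$ be the largest number of disjoint copies of $U$ in the interval $I$.

Each cut has a neighborhood which is carried into $U$ by two holonomies, with opposite directions. By Lemma \ref{lem:noreverse}, this neighborhood contains no copy of $U$. Partitioning $I$ into finitely many such intervals shows that $N_U(I)$ is finite. The function $N_U$ is invariant, and it is additive on adjacent intervals up to an error of $1$. It tends to infinity as $U$ shrinks to a point, because orbits meet every interval in an infinite set.

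Fix $I_0$, and let $\mu(I)$ be the limit of $N_U(I)/N_U(I_0)$ along an ultrafilter as $U$ shrinks to a point. Any interval has a finite partition into intervals which can be carried into any other given one. So $0<\mu(I)<\infty$. The function $\mu$ is additive and invariant. Since orbits are infinite in $I_0$, every cut has neighborhoods of arbitrarily small measure. Integrating $\mu$ gives the required maps.
\end{proof}

Let $D=\bigsqcup D_e$. A \emph{germ} of an interval is a point of it, the \emph{base point}, together with a direction pointing into the interval. We write $x^+,x^-$ for the two germs at an interior point. Germs are invariantly co-oriented by their directions. We give the set of germs the topology generated by the sets of germs of nondegenerate compact intervals. These sets are compact and open. Every orbit of germs is dense, and contains germs of both directions in every interval. By Lemma \ref{lem:noreverse}, no holonomy reflects a nondegenerate interval of $D$ onto itself.

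A point of $D$ is \emph{singular} if it comes from a gap which a holonomy takes to a central gap. When $K$ is compact, the endpoints of the $D_e$ are singular, since otherwise an extreme cut of $K_e$ would be peripheral. The singular set is invariant, and contains all endpoints of domains of holonomies. Germs at singular points correspond to the cuts of $K$ bounding these gaps. They fall into finitely many orbits, each containing an innermost cut of a triangle. The orbit of a non-singular point carries exactly two orbits of germs, since there are no reflections.

\begin{lemma}\label{lem:fewmaps}
Let $t>0$, and let $J\subset D$ be compact. The holonomies taking some interval of length $t$ in $J$ into $J$ extend to only finitely many isometries between lines.
\end{lemma}

\begin{proof}
Otherwise, composing one of them with the inverse of a nearby one gives arbitrarily small nonzero translations, all defined on a fixed interval $U$. Some holonomy takes a small interval $V$ in the interior of $U$ into the interior of $U$, reversing direction. Following it by a power of a small translation, we make the image overlap $V$. This gives a reflection.
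\end{proof}

Suppose for a moment that $K$ is not compact. Near the ends, corner maps are translations, so each loop $\lambda$ in the link translates towards its end by an amount $\tau(\lambda)$. We have $\tau\neq0$, as otherwise the cuts close to the ends would be peripheral. So each $D_e$ is a line. All small positive values of $\tau$ are realized on a fixed half-line: write them using finitely many generating loops, and apply the outward translations first. By Lemma \ref{lem:fewmaps}, \emph{the image of $\tau$ is infinite cyclic}.

\begin{definition}
A \emph{tree system} is a finite disjoint union $J\subset D$ of nondegenerate compact intervals, together with restrictions $b_1,\dots,b_k$ of holonomies to nondegenerate compact intervals, with domains and ranges in $J$, such that the following holds. For each orbit of germs, the graph whose vertices are its germs in $J$, with an edge from $\alpha$ to $b_i\alpha$ whenever $\alpha$ is a germ of the domain of $b_i$, is a tree. The system is \emph{linear} if all germs of $J$ have degree $2$.
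\end{definition}

The next lemma is a form of the theorem on independent generators \cite{GLP,Gab}.

\begin{lemma}\label{lem:tree}
A tree system exists.
\end{lemma}

\begin{proof}
We first find $J$ and finitely many maps for which the graphs are connected. If $K$ is compact, take $J=D$ and the corner maps. Otherwise, obtain $J$ by cutting off all the ends at a large depth $M$. A sequence of corner maps which leaves $J$ and first returns to it follows a path in the link, with bounded total translation. As the image of $\tau$ is cyclic, there are finitely many possibilities for its two ends and its translation, independently of $M$. Choose one path for each. For $M$ large, its holonomy is defined wherever such an excursion can begin. These holonomies and the corner maps, restricted to $J$, give connected graphs.

Divide each domain into two halves. The \emph{height} of an edge of the graphs is the distance from the base point of its initial germ to the boundary of the domain. Order the edges by height. Break ties first by placing germs that point towards the boundary below those that point away from it, and then by a fixed ordering of the halves. This is a total order.

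Delete each edge whose endpoints are joined by a path of higher edges. The lowest edge of any cycle is deleted, so a forest remains. A path of edges of height at least $t>0$ gives a holonomy on an interval of length $2t$. So by Lemma \ref{lem:fewmaps}, these edges form components of uniformly bounded size. By downward induction in these components, the endpoints of any edge of positive height are joined by remaining edges. There are finitely many edges of height $0$, so the induction extends to them. Thus a tree remains in each orbit.

If an edge is deleted, so is every lower edge from the same half. To see this, slide the path of higher edges along with it: their heights decrease no faster than its own. Being deleted is an open condition on germs. It is also closed at heights at least $t>0$, where only finitely many paths need be considered. So the deleted edges in each half, if any, are the germs of an interval adjacent to the boundary. Shrinking the domains accordingly gives a tree system.
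\end{proof}

A \emph{subsystem} of a tree system consists of a finite union of intervals $J'\subset J$, and restrictions of the $b_i$ to finite unions of intervals, with domains and ranges in $J'$. Shrinking these domains by $t$ makes all components finite trees, by Lemma \ref{lem:fewmaps}, and a finite tree has fewer edges than vertices. Integrating and letting $t\to0$, the total length of the domains is at most the length of $J'$. Hence
\begin{equation}\label{eq:degree}
\text{if all germs of a subsystem have degree at least $2$, they all have degree $2$.}
\end{equation}

\subsection{Construction of a winding}\label{sec:construction}

Fix a tree system in which $J$ has $m$ components. Let $\Sigma\subset D$ be the singular set together with finitely many further orbits, including those of the endpoints of $J$ and of the domains of the $b_i$. Let $\cO$ be the finite set of orbits of germs based in $\Sigma$, and let $d=|\cO|$.

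Join points of $\Sigma$ interior to $J$ by applying the $b_i$ at interior points of their domains. The components of this graph are the \emph{strands}. Let $\cP$ be the set of strands. As there are no reflections, the germs along a strand form two distinct \emph{banks}, which we label $+$ and $-$. Call the $2k$ edges of the trees based at endpoints of domains \emph{extreme}. Removing them from the $d$ trees leaves the banks of the strands and the $2m$ germs at the endpoints of $J$. Therefore
\begin{equation}\label{eq:index}
d+2k=2|\cP|+2m.
\end{equation}
In particular, $d$ is even.

Let $\Phi$ be the group of integer functions on the germs of $J$ based in $\Sigma$ which each $b_i$ changes by a constant. Since the graphs are trees, the $k$ constants and one value in each orbit can be chosen freely. So $\Phi\cong\Z^{k+d}$. The jump of such a function from the bank $-$ to the bank $+$ is constant along a strand. This defines a homomorphism $j\colon\Phi\to\Z^{\cP}$.

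A \emph{potential} is a function on all the germs of $D$ based in $\Sigma$ which each corner map changes by a constant.

\begin{lemma}\label{lem:extend}
Let $\varepsilon$ be an invariant antisymmetric integer function on the directed interior points of $D$ in $\Sigma$. If $w\in\Phi$ has jumps $\varepsilon$, there is a potential with jumps $\varepsilon$ which differs from $w$ by a constant on each component of $J$. It is unique up to a constant on each $D_e$. The same holds modulo $2$.
\end{lemma}

\begin{proof}
Subdivide a segment of $D$ at points of $\Sigma$ into pieces which holonomies carry into $J$. Define the increment along the segment as the sum of the increments of $w$ along the images and of the jumps $\varepsilon$ at the subdivision points. This is independent of the choices. Indeed, a holonomy between intervals of $J$ agrees near each germ with a word in the $b_i$. By compactness, it agrees with such words on the pieces of a finite subdivision at points of $\Sigma$, and it preserves the jumps between the pieces. Uniqueness is clear from the construction.
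\end{proof}

\begin{lemma}\label{lem:coker}
Let $A$ be the cokernel of $j$, and let $z\colon\Z^{\cP}\to A$ be the quotient map.
\begin{enumerate}
\item If $A\neq0$, there is a linear tree system.
\item If the given system is linear, then $A$ is $0$, $\Z/2$ or $\Z$. The map $z$ sends each strand which is a ray to a generator, and every other strand to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a point $x_\pi$ on each strand $\pi$, and form the $A$-valued $0$-chain
\[
\zeta=\sum_{\pi\in\cP} z(\pi)\,(x_\pi^+-x_\pi^-).
\]
It pairs to zero with $\Phi$. Pairing it with indicator functions of orbits shows that $\zeta=\partial u$ for a finite $1$-chain $u$ on the trees. Pairing it with functions having just one nonzero constant shows that $u$ has total $0$ on the edges of each $b_i$.

For a germ $\alpha$ of the domain of $b_i$, let $F(\alpha,b_i)$ be the sum of $u$ over the edges of $b_i$ based at or behind the base point of $\alpha$. This is a step function on the domain, whose sign changes with the direction. We view $F$ as an infinite $1$-chain on the trees of all orbits. Its boundary at a germ $\alpha$ is the sum of $\zeta$ over the germs based at or behind $\alpha$ in the same component of $J$, because domains and ranges lying wholly behind $\alpha$ contribute $0$. This sum vanishes, as opposite germs cancel. So $F$ is a flow.

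On extreme edges $F=u$. Summing $\zeta=\partial u$ over a bank therefore shows that
\begin{equation}\label{eq:flux}
\text{$z(\pi)$ is the net flow of $F$ into the bank $+$ of $\pi$ through extreme edges.}
\end{equation}

If $A\neq0$, then $F\ne0$. Its support is a subsystem with all degrees at least $2$, hence equal to $2$ by \eqref{eq:degree}. It meets each orbit in a single line. Indeed, if a path joined two lines, adding a small interval of parallel paths would contradict \eqref{eq:degree}. This proves (1).

Now let the system be linear. The flow is constant along each line, and the lines are dense, so $F$ takes only the values $\pm a$ for some $a\in A$. A bank is a finite path, a ray or a line, and by \eqref{eq:flux}, $z(\pi)$ is respectively $0$, $\pm a$ or $0$. So $a$ generates $A$.

Suppose $2a\neq0$. Then $F=aF_0$ for an integer flow $F_0$ with values $\pm1$. Let $u_0$ be the restriction of $F_0$ to the edges based at the endpoints and the discontinuities in each domain. Its total on each $b_i$ is $0$, and its partial sums give back $F_0$. Reading the computation above backwards, $\partial u_0$ takes opposite values on opposite germs, vanishes at the endpoints of $J$, and pairs to zero with $\Phi$. So it defines a homomorphism $A\to\Z$, which is $\pm1$ on rays as in \eqref{eq:flux}. Thus $A=\Z$.
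\end{proof}

In a linear system, each $O\in\cO$ is a line. Each of its two ends eventually follows a bank of a strand, and so is paired with an end following the other bank. Form the graph with vertex set $\cO$ and one edge for each end of a strand. It is a disjoint union of circuits, which we call \emph{crowns}. A strand which is a line gives a crown of length $2$. The edges of the other crowns are the strands which are rays.

\begin{lemma}\label{lem:crown}
In a linear system, some crown has length different from $2$.
\end{lemma}

\begin{proof}
The domains and ranges of the $b_i$ cover $J$ twice, so they can be divided into two tilings of $J$. Place these on the two horizontal sides of $J\times[0,1]$, and attach a band for each $b_i$. This gives a compact surface, foliated vertically. Cut it along the finite strands, and collapse each boundary circle to a point. The result is a closed surface with a measured foliation. Each crown of $l$ rays gives a point with $l$ prongs, and there are no other singularities.

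If all crowns have length $2$, the foliation is non-singular and has no closed leaf. By (C4) it is co-orientable. But each orbit of germs contains both directions in every interval, a contradiction.
\end{proof}

\begin{lemma}\label{lem:exists}
There is a winding on the set of germs based in $\Sigma$, together with the end cuts if $K$ is compact.
\end{lemma}

\begin{proof}
Use a linear tree system if one exists. Otherwise use any tree system, in which case $A=0$.

Divide the germs based in $\Sigma$ into \emph{classes} according to their orbits. The end cuts, if present, form one more class. Since $d$ is even, the number of orbits of germs at singular points is even, and it is positive. So at least two classes occur among the innermost cuts of triangles. Hence, for each class, fewer than $n$ triangles of $Y'$ have all three innermost cuts in that class.

Choose a linear order on the classes. Consider the gaps which a holonomy takes to central gaps, and the non-singular points of $\Sigma$. Orient each one lying between two different classes towards the larger class. For each class, orient those lying between two of its members invariantly, so that no triangle within that class is cyclic. Then no triangle of $Y'$ is cyclic. We remain free to change the order of the classes, and to reverse all the orientations within any one class. Let $\varepsilon=\pm1$ be the jump function given by the orientations.

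The indicator function of a direction on $J$ is changed by a constant modulo $2$ under each $b_i$. Lift it to $w_0\in\Phi$. Then $j(w_0)\equiv\varepsilon\pmod 2$. There is $w\in w_0+2\Phi$ with $j(w)=\varepsilon$ exactly when
\[
o=z\Bigl(\frac{\varepsilon-j(w_0)}{2}\Bigr)\in A
\]
vanishes. We arrange this using our freedom. On a crown of length at least $2$, every non-cyclic orientation of the edges comes from an order on its classes. On a crown of length $1$, both orientations are available. The choices on different crowns are independent.

Suppose $A=\Z$, so that $2o=z(\varepsilon)$. Since $z\circ j$ vanishes on the indicator function of each orbit, $z$ is a $1$-cycle on the crowns. So $z(\varepsilon)$ is a signed sum of the totals of $\varepsilon$ around the crowns. We can make the total $0$ on a crown of even length, and either $1$ or $-1$ on a crown of odd length. The number of odd crowns is even, because $d$ is. So we can make $o=0$.

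Suppose $A=\Z/2$. On a crown of length different from $2$, which exists by Lemma \ref{lem:crown}, there are two available orientations differing on exactly one edge. They give different values of $o$, so one of them gives $0$.

Extend the resulting $w$ to a potential by Lemma \ref{lem:extend}, and then to the end cuts by the jumps $\varepsilon$. By uniqueness modulo $2$, it satisfies condition (1) of a winding. Condition (2) holds by construction, and (3) holds because no triangle of $Y'$ is cyclic.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{lem:winding}, the winding $w$ just constructed is not balanced. So $K$ is not compact. A loop with $\tau(\lambda)=0$ fixes germs, so it has $c(\lambda)=0$. As the image of $\tau$ is cyclic, $c$ is a multiple of $\tau$. Replacing $w$ by $-w$ if necessary, it is a positive multiple.

A holonomy defined at a germ is also defined at nearby germs based in $\Sigma$. So the constants $c(h)$ define a winding on \emph{every} orbit of germs, unique up to an additive constant, which we still call $w$.

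On each orbit, $w$ is unbounded below on $J$. Otherwise it would be bounded below on every compact set, since finitely many holonomies carry its germs into $J$. It would then be bounded below everywhere, since it increases under outward translations. This would contradict Lemma \ref{lem:winding}.

\begin{lemma}\label{lem:map}
There is a map $T$ on the germs of $J$, given on each of finitely many intervals by one of the $b_i^{\pm1}$, such that each edge of the trees is $\{\alpha,T\alpha\}$ for exactly one of its endpoints $\alpha$.
\end{lemma}

\begin{proof}
Let $C$ bound the change of $w$ along an edge of the trees. By compactness there is $R$ such that every germ is within tree distance $R$ of one with a smaller value of $w$. So every germ $\beta$ starts a \emph{descending path}, on which $w\leq w(\beta)+RC$, and which loses at least $N$ within $NR$ steps, for every $N$.

Call a branch of the tree at $\alpha$ \emph{deep} if it contains a germ $\beta$, a \emph{witness}, with $w(\beta)<w(\alpha)-RC$. The descending path from a witness never meets $\alpha$. So a branch is deep exactly when $w$ is unbounded below on it, and every germ has a deep branch.

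Suppose some germ has two deep branches, and call such a germ a \emph{fork}. The paths to its witnesses persist for nearby germs. By density and compactness, there is $R'$ such that every germ is within $R'$ of a fork whose two witnesses are within $R'$ of it. Start from such a fork $\alpha$. From each witness, descend by $2R'C+1$ or more in boundedly many steps, move to a new fork, and repeat. All paths constructed after a witness of $\alpha$ stay below $w(\alpha)$, so they remain in its branch. After $N$ rounds we have $2^N$ distinct germs, at distance $O(N)$ from $\alpha$. But balls in the trees grow polynomially: after placing $J$ in $\R$, the $b_i$ extend to isometries of $\R$, which generate a virtually abelian group. So there are no forks.

Let $T\alpha$ be the neighbor of $\alpha$ in its unique deep branch. The choice is locally constant, since witnesses persist. Each edge divides its tree into two parts, and $w$ is unbounded below on exactly one, as there are no forks. The lemma follows.
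\end{proof}

In particular, $T$ has no periodic germs, and two germs of $J$ lie in the same orbit if and only if their forward $T$-orbits meet. We no longer need $w$. Enlarge $\Sigma$ to contain the finitely many \emph{break points} between the intervals defining $T$. The results of Section \ref{sec:construction} hold for this $\Sigma$ as well.

Let a \emph{cluster} be a class of the equivalence relation on $\cO$ generated by relating the orbits of opposite germs. Let $r$ be the number of clusters. Let $\Psi$ be the group of integer potentials without jumps, modulo functions constant on each $D_e$. By Lemma \ref{lem:extend}, $\Psi\cong(\ker j)/\Z^m$. So by \eqref{eq:index},
\begin{equation}\label{eq:rank}
\operatorname{rank}\Psi\ \geq\ k+d-|\cP|-m\ =\ d/2 .
\end{equation}
The functions which depend only on the cluster form a subgroup $\Psi_0\subset\Psi$ of rank $r-1$.

\begin{lemma}\label{lem:rank}
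The rank of $\Psi$ is at least $r+1$.
\end{lemma}

\begin{proof}
The forward orbit of a germ of $O\in\cO$ eventually avoids the break points and the endpoints of $J$. From then on, the opposite germs also form a forward orbit. It lies in some $O^*\in\cO$ in the same cluster, and $O^{**}=O$. If $O^*=O$, the two forward orbits would meet, giving a periodic base point and hence a periodic germ. So each cluster has an even number of elements. If one has more than two, then $d/2\geq r+1$, and \eqref{eq:rank} applies. Assume therefore that every cluster has the form $\{O,O^*\}$.

Let $\Omega$ be the closed set of germs lying in the image of every power of $T$. We claim that it has empty interior. Otherwise, every forward orbit enters the interior of $\Omega$, because orbits are dense and $T$ is an open map. By compactness, $\Omega$ is then the image of some $T^N$. So it is the set of germs of a finite union of intervals, which $T$ maps onto itself. By comparing lengths, $T$ is bijective there. This gives a linear tree system whose crowns are the pairs $\{O,O^*\}$, contradicting Lemma \ref{lem:crown}.

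The two germs at a break point lie in the same cluster. So their forward orbits reach a common base point, after which they meet no break point. Let $V\subset J$ be the finite set of base points visited until then, for all break points.

Let $\nu$ be a $T$-invariant Radon probability measure on the germs of $J$. It has no atoms. Choose a compact interval $U$ in the interior of $J$, disjoint from $V$, with $\nu(U)>0$, and whose endpoints lie in $\Sigma$ and carry no germ of $\Omega$. By the claim, this can be done with $\nu(U)$ arbitrarily small. Only finitely many germs ever reach an endpoint of $U$ under $T$.

Define $v$ on the germs of $J$ based in $\Sigma$ by
\[
v(T\alpha)=v(\alpha)+\mathbf 1_U(\alpha).
\]
Choose the additive constants so that $v$ agrees on opposite germs far along the paired forward orbits in $O$ and $O^*$. Let $x\in\Sigma$ be an interior point of $J$ whose germs never reach an endpoint of $U$. The two germs receive equal increments while they travel together. If they separate, they receive none until their base points meet again. Hence $v(x^+)=v(x^-)$.

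So $v$ has finitely many jumps. Subtracting a step function gives a function $v'$ with none. Each $v'\circ b_i-v'$ is a step function without jumps, hence constant. Thus $v'\in\ker j$.

For $\varphi\in\ker j$, the function $\varphi\circ T-\varphi$ extends to a locally constant function on all germs of $J$. Its integral against $\nu$ vanishes when $\varphi$ is a step function or depends only on the cluster. So the integral defines a homomorphism $\Psi/\Psi_0\to\R$, which sends $v'$ to $\nu(U)$. Its image is finitely generated and not discrete, so it has rank at least $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complex}]
For a real potential without jumps, the constants $c(h)$ sum to zero around each triangle. As before, $c$ is a multiple of $\tau$ on loops in the link. So by Lemma \ref{lem:rank}, the elements of $\Psi\otimes\R$ with $c=0$ on all loops form a subspace of dimension at least $r$. Choose such a potential $\varphi$ outside $\Psi_0\otimes\R$.

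Choose numbers $W(\xi)$ at the ends of the edges, changing by $c(h)$ along each corner. For an edge $e$ from $\xi_0$ to $\xi_1$, put $f(e)=W(\xi_1)-W(\xi_0)$. Then $f$ is a cocycle on $Y$, so $f=0$ by Lemma \ref{lem:cocycle}. Subtract from $\varphi$, on each edge, the common value of $W$ at its ends. The result is invariant and has no jumps, so it depends only on the cluster. This contradicts the choice of $\varphi$.

Hence the minimal counterexample $Y$ does not exist. This proves Proposition \ref{prop:complex}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Connection to Actions on the Plane}\label{sec:plane}

\subsection{Singular bifoliated planes}

Let $(P,\F_1,\F_2)$ be a singular bifoliated plane. A leaf of $\F_1$ meets a leaf of $\F_2$ at most once. Bonatti \cite{Bo} shows that $P$ has a canonical compactification to a closed disc $P\cup\partial P$ with the following properties. Every end of a leaf converges to a point of $\partial P$, at most countably many ends converge to the same point, and homeomorphisms preserving the foliations extend to the disc.

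\begin{proof}[Proof of Corollary \ref{cor:bifoliated}]
Each $g\in G$ has a fixed point in the closed disc. If this point is in $P$, then $g$ preserves the half-leaves issuing from it, and so fixes their ideal points. Thus the action on $\partial P$ is rotation-free.

Suppose $g$ acts trivially on $\partial P$. If $gl\neq l$ for a regular leaf $l$, the uncountably many regular leaves between $l$ and $gl$ would all end at the ideal points of $l$, which is impossible. So $g$ preserves every regular leaf of both foliations. It fixes their intersection points, which are dense, so $g$ is the identity. Theorem \ref{thm:main} now applies.
\end{proof}

\subsection{Free actions}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Left-orderability is a local property, so we may assume that $G$ is countable. Let $\rho$ be the ray, and let $X$ be the set of germs at infinity of its translates. The plane gives $X$ an invariant cyclic order (see \cite{Bo}). So $X$ embeds equivariantly in an action of $G$ on $S^1$, preserving the cyclic order. We show that this action is rotation-free.

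Suppose $g$ has no fixed point on $S^1$. It has a lift $\tilde g$ with $0<\tilde g(\theta)-\theta<1$ for all $\theta$. Let $\theta_0$ lift the point representing $\rho$, and put $\theta_i=\tilde g^i(\theta_0)$. Choose $N$ with $1<\theta_N-\theta_0<N-1$. By the Schoenflies theorem, there are polar coordinates on the plane in which $g^i\rho$ is eventually the radial ray of angle $\theta_i\in\R/\Z$, for $0\leq i\leq N+1$.

Lift $g$ to the universal cover of a neighborhood of infinity so that the ray of angle $\theta_0$ goes to that of angle $\theta_1$. Near infinity, the sector $[\theta_i,\theta_{i+1})$ goes to $[\theta_{i+1},\theta_{i+2})$ for $0\le i<N$. These sectors cover a full turn, so the lift strictly increases angles. The same argument with the decreasing sequence $\theta_i-i$ shows that it increases them by less than $1$. So on a large circle, the vector $g(x)-x$ never points radially outward. It therefore has degree $1$, and $g$ has a fixed point in the plane. This is a contradiction.

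By Theorem \ref{thm:main}, $X$ has an invariant linear order. A nontrivial element stabilizing the germ of $\rho$ moves all distant points of $\rho$ forward, or all backward, because it fixes none. This orders the stabilizer, and hence $G$.

If $G$ preserves a singular foliation, take for $\rho$ half of a regular leaf. If $G$ acts semialgebraically, take a straight ray: a semialgebraic subset of a ray is bounded or contains a subray.
\end{proof}

The Hantzsche--Wendt group $H=\langle a,b\mid ab^2a^{-1}=b^{-2},\ ba^2b^{-1}=a^{-2}\rangle$ is not left-orderable. Le Roux \cite{LR} proved that it has no free orientation-preserving action on the plane. The orientation hypothesis is needed both there and in Corollary \ref{cor:free}.

\begin{proposition}\label{prop:HW}
The group $H$ acts freely on the plane by homeomorphisms, preserving a family of disjoint properly embedded lines.
\end{proposition}

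\begin{proof}
The group $H$ is the amalgam of the Klein bottle groups $H_1=\langle a,b^2\rangle$ and $H_2=\langle b,a^2\rangle$ over their common index two subgroup $C=\langle a^2,b^2\rangle\cong\Z^2$. Let $H_1$ act on $\R^2$ by $a(x,y)=(x+\frac12,-y)$ and $b^2(x,y)=(x,y+1)$. Fix an irrational $\theta$, and put $u=x-\theta|y|$.

In the coordinates $(u,y)$, the action extends to the strip $\R\times[-\infty,\infty]$. The element $a$ exchanges the boundary lines. On the top line, $a^2$ and $b^2$ translate by $1$ and $-\theta$. So the extended action is free.

Construct a strip for $H_2$ in the same way, using $1/\theta$. The map $u\mapsto-u/\theta$ identifies the two top lines $C$-equivariantly. Glue copies of the two strips in the pattern of the Bass--Serre tree, which is a line. The result is a plane with a free action of $H$ preserving the family of gluing lines.
\end{proof}

\section{Further Questions}

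\subsection{Arbitrary free actions}
Is every group acting freely on the plane by orientation-preserving homeomorphisms left-orderable? By Theorem \ref{thm:main}, it is enough to construct a faithful rotation-free action on a circle. The Euler class of that action plays no role, so the remaining difficulty is to find a circle at infinity when no suitable ray exists.

\subsection{Explicit orders}
The order in Theorem \ref{thm:main} comes from compactness and a minimal counterexample. Can it be described directly, as the order on ends is in \cite{CL}? Does every rotation-free subgroup of $\Homeo(S^1)$, countable or not, embed in $\Homeo(\R)$?

\begin{thebibliography}{99}

\bibitem{ADS} Y.~Antol\'in, W.~Dicks and Z.~\v{S}uni\'c, \emph{Left relatively convex subgroups}, in: Topological Methods in Group Theory, London Math. Soc. Lecture Note Ser. 451, 2018.

\bibitem{Be} A.~F.~Beardon, \emph{The Geometry of Discrete Groups}, Springer, 1983.

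\bibitem{BCG} J.~Bell, A.~Clay and T.~Ghaswala, \emph{Promoting circular-orderability to left-orderability}, Ann. Inst. Fourier 71 (2021), 175--201.

\bibitem{Bo} C.~Bonatti, \emph{Action on the circle at infinity of foliations of $\R^2$}, arXiv:2301.04530.

\bibitem{BGW} S.~Boyer, C.~McA.~Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013), 1213--1245.

\bibitem{BRW} S.~Boyer, D.~Rolfsen and B.~Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier 55 (2005), 243--288.

\bibitem{CD} D.~Calegari and N.~Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. 152 (2003), 149--204.

\bibitem{CL} M.~Camargo-Rios and L.~Lu, \emph{Left-orderability of groups acting on bifoliated planes}, arXiv:2405.06169.

\bibitem{CJ} A.~Casson and D.~Jungreis, \emph{Convergence groups and Seifert fibered 3-manifolds}, Invent. Math. 118 (1994), 441--456.

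\bibitem{DP} T.~Delzant and L.~Potyagailo, \emph{Accessibilit\'e hi\'erarchique des groupes de pr\'esentation finie}, Topology 40 (2001), 617--629.

\bibitem{Ga} D.~Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. 136 (1992), 447--510.

\bibitem{Gab} D.~Gaboriau, \emph{G\'en\'erateurs ind\'ependants pour les syst\`emes d'isom\'etries de dimension un}, Ann. Inst. Fourier 47 (1997), 101--122.

\bibitem{GL} D.~Gaboriau and G.~Levitt, \emph{The rank of actions on $\R$-trees}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 549--570.

\bibitem{GLP} D.~Gaboriau, G.~Levitt and F.~Paulin, \emph{Pseudogroups of isometries of $\R$ and Rips' theorem on free actions on $\R$-trees}, Israel J. Math. 87 (1994), 403--428.

\bibitem{Gh} \'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. 47 (2001), 329--407.

\bibitem{Hi} A.~Hinkkanen, \emph{Abelian and nondiscrete convergence groups on the circle}, Trans. Amer. Math. Soc. 318 (1990), 87--121.

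\bibitem{Kn} H.~Kneser, \emph{Regul\"are Kurvenscharen auf den Ringfl\"achen}, Math. Ann. 91 (1924), 135--154.

\bibitem{LR} F.~Le Roux, \emph{Free planar actions of the Klein bottle group}, Geom. Topol. 15 (2011), 1545--1567.

\bibitem{Le} G.~Levitt, \emph{Non-nesting actions on real trees}, Bull. London Math. Soc. 30 (1998), 46--54.

\bibitem{Tu} P.~Tukia, \emph{Homeomorphic conjugates of Fuchsian groups}, J. Reine Angew. Math. 391 (1988), 1--54.

\bibitem{Zh} B.~Zhao, \emph{Left orderability and taut foliations with orderable cataclysm}, arXiv:2210.04719.

\end{thebibliography}

\end{document}
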